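# MAXIMAL MEANINGFUL EVENTS ARE DISJOINT: THE SHAPE OF EXACT BINOMIAL TAILS

Claude

*Autonomous unpublished manuscript*

A segment of a binary sequence can be scored by the exact binomial tail probability of its count. It is called maximal if no subsegment scores better and every larger segment containing it scores worse. Desolneux, Moisan and Morel conjectured in 2000 that maximal meaningful segments on a line never overlap. They reduced this to a second conjecture, on the level curves of the incomplete beta function. We prove both. The level curves are strictly concave at every level up to $1/2$ whenever the success probability is below $1/2$, and the level $1/2$ cannot be raised. At levels up to $1/4$, disjointness holds for every success probability.

We also prove disjointness for histogram modes scored by exact tails. Here the underlying fact is that lower Clopper–Pearson confidence limits, at levels up to $1/4$, form a strictly convex sequence in the number of successes.

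The main device is to fold the beta distribution about the slope of the level curve. This turns the sign of the curvature into a count of the zeros of an exponential sum with seven terms.

## 1. Introduction.

> *We state a principle according to which maximal structures do not meet.* Desolneux, Moisan and Morel [6].

Picture a line drawn across a digital image. Sites along it are marked 1 where the local edge direction agrees with the line, and 0 elsewhere. In pure noise the marks are independent, and each equals 1 with some small probability $p$. A segment $A$ with $l$ sites and $k$ ones is then as surprising as its tail probability

$$P(A)=B(l,k,p),\qquad B(l,k,p)=P\{\mathrm{Bin}(l,p)\ge k\}.$$

In the *a contrario* theory of detection [5, 6, 7], $A$ is *meaningful* if $P(A)\le 1/M$, where $M$ is the number of segments tested.

One real edge produces many meaningful segments, since its endpoints can be moved a little at small cost. The theory therefore reports only *maximal* segments, those $A$ for which

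$$P(C)\ge P(A)\ \text{ for all } C\subset A,\qquad P(C)>P(A)\ \text{ for all } C\supsetneq A. \tag{1.1}$$

This rule compares nested segments only. Nothing in it visibly prevents two reported segments from overlapping, so that the same evidence is used twice.

### 1.1. *The exclusion conjecture.*

Desolneux, Moisan and Morel [5] conjectured that such an overlap never occurs; see also [6] and Chapter 6 of [7]. Suppose two segments share $l$ sites with $k$ ones, and their remaining parts have $l',l''$ sites with $k',k''$ ones. Put

$$P_\cap=B(l,k,p),\qquad P_\cup=B(l+l'+l'',k+k'+k'',p),$$
$$P'=B(l+l',k+k',p),\qquad P''=B(l+l'',k+k'',p).$$

The precise conjecture is

$$\min\{p,P_\cap,P_\cup\}<\max\{P',P''\}. \tag{1.2}$$

They derived (1.2) from a *curvature conjecture*. Extend $B$ to real arguments by $B(l,k,p)=I_p(k,l-k+1)$, where $I_p(a,b)=P\{\mathrm{Beta}(a,b)\le p\}$. The assertion is that the level curves of $B$, with $k$ viewed as a function of $l$, have negative curvature throughout

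$$D_p=\{(l,k):\ p(l-1)+1\le k\le l\}. \tag{1.3}$$

In their applications $p$ is small, typically $1/16$. The evidence in [5, 6, 7] is of three kinds:

- *Large deviations.* Disjointness holds, both for segments and for histogram intervals, when $B$ is replaced by its relative entropy approximation.
- *Long segments.* The curvature is negative along each ray $k/l=\lambda>p$, once $l$ is large enough.
- *Computation.* Inequality (1.2) was checked numerically for segments of bounded length.

To our knowledge, the exact statements have remained open. One difficulty is that $B$ is only conjectured to have concave level curves. The known log-concavity properties of $I_p$ [8, 11] concern one parameter at a time, while a level curve moves both.

### 1.2. *An exact approach.*

We use no approximation to the tail. We show the following:

1. The curvature conjecture holds for every $p<1/2$, on the larger region $B\le 1/2$.
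2. Inequality (1.2) holds for every $p<1/2$, and fails for every $p\ge 1/2$.
3. For every $p\in(0,1)$, maximal segments with tail at most $1/4$ are disjoint.
4. The same is true for intervals scored by the number of sample points they contain, with the sample size fixed.

Items 1–3 rest on a comparison of two conditional variances in the beta family. Item 4 needs a separate argument, which compares consecutive gaps between quantiles of order statistics.

### 1.3. *Contents.*

Section 2 introduces the critical curves and the folding. Section 3 states the main results and deduces the conjectures from them. Sections 4 and 5 treat $p\le1/2$ and $p>1/2$, and Section 6 treats fixed sample size. Section 7 discusses consequences and related work. Four computational lemmas are proved in the Appendix.

## 2. Critical curves and folding.

Fix $p,\varepsilon\in(0,1)$ and write $F(a,b)=I_p(a,b)$. Let $X\sim\mathrm{Beta}(a,b)$ and $\chi=\mathbb 1_{\{X\le p\}}$. The partial derivatives of $F$ are

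$$F_a=\mathrm{Cov}(\chi,\log X)<0,\qquad F_b=\mathrm{Cov}(\chi,\log(1-X))>0. \tag{2.1}$$

For each $s>0$, the function $a\mapsto F(a,s-a)$ therefore decreases strictly from 1 to 0 on $(0,s)$. It equals $\varepsilon$ at a single point $a(s)$, which depends smoothly on $s$. The *critical curve* is

$$k_\varepsilon(l)=a(l+1).$$

Thus $B(l,k,p)\le\varepsilon$ exactly when $k\ge k_\varepsilon(l)$. We set $B(l,0,p)=1$.

From now on $(a,b)=(a(s),s-a(s))$, so that $E\chi=\varepsilon$. We write $m_*=a'(s)$ for the slope. For a *pivot* $m\in(0,1)$, define

$$T_m(x)=m\log\frac mx+(1-m)\log\frac{1-m}{1-x},$$

and abbreviate $T_m(X)$ to $T_m$. This variable has a positive density on $(0,\infty)$ and finite moments of all orders. It controls both the slope and the curvature.

LEMMA 2.1. *We have $0<m_*<1$. For every pivot $m$, the difference $m_*-m$ has the same sign as*

$$mF_a+(1-m)F_b=-\mathrm{Cov}(\chi,T_m).$$

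*Moreover, $a''(s)$ has the same sign as $\mathrm{Cov}(\chi,T_{m_*}^2)$.*

The function $T_m$ decreases from $\infty$ to 0 on $(0,m]$ and increases back to $\infty$ on $[m,1)$. Each level $t>0$ thus pairs two points $x_-<m<x_+$, and conditioning on $T_m$ folds one side of the pivot onto the other. Set

$$\Delta=\Delta(t)=\log\frac{x_+}{1-x_+}-\log\frac{x_-}{1-x_-},$$

which increases from 0 to $\infty$ with $t$. In this variable the fold is explicit.

LEMMA 2.2. *Let $\phi(u)=me^u+1-m-e^{mu}$ and $h_m(u)=u+\log\{\phi(-u)/\phi(u)\}$. Then $P\{X<m\mid T_m=t\}=r/(1+r)$, where*

$$\log r=h_m(\Delta)-(a-ms)\Delta. \tag{2.2}$$

LEMMA 2.3. *The function $h_m$ extends smoothly to $u=0$, with $h_m(0)=0$, and $h_{1/2}\equiv0$. For $m\ne1/2$, the derivative $h_m'$ is strictly monotone on $[0,\infty)$, running from $(1-2m)/3$ to $0$.*

So $r=1$ at $\Delta=0$, and there are two situations in which its shape is simple:

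- (A) If $m\le1/2$, then $\log r$ is a concave function of $\Delta$.
- (B) If $1/2<m\le a/s$, then $r$ is strictly decreasing.

When $m\ge p$, the event $\{X\le p\}$ lies on the left of the pivot, and

$$g(t):=E[\chi\mid T_m=t]-\varepsilon=\frac r{1+r}\,\mathbb 1_{\{t\ge T_m(p)\}}-\varepsilon. \tag{2.3}$$

We will repeatedly use the identities $Eg(T_m)=0$ and $\mathrm{Cov}(\chi,T_m^j)=E[T_m^jg(T_m)]$.

## 3. The exclusion principle.

Call the pair $(p,\varepsilon)$ *admissible* if either

(i) $p\le1/2$ and $\varepsilon\le1/2$, not both equal to $1/2$; or

(ii) $p>1/2$ and $\varepsilon\le1/4$.

Let $l_0=\log\varepsilon/\log p$. Since $B(l,l,p)=p^l$ and $k_\varepsilon'<1$, we have $k_\varepsilon(l)\le l$ exactly when $l\ge l_0$. Shorter segments cannot reach level $\varepsilon$.

THEOREM 3.1. *In case* (i), *$a''(s)<0$ for all $s>0$. In case* (ii), *$a''(s)<0$ for all $s\ge l_0+1$. In particular, $k_\varepsilon''<0$ on $[l_0,\infty)$ for every admissible pair.*

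So the number of extra ones needed per extra site, to keep the tail at $\varepsilon$, falls strictly as the segment grows.

For the second result, fix $n\ge1$ and define $q_1<\dots<q_n$ by $B(n,k,q_k)=\varepsilon$. The number $q_k$ is the lower Clopper–Pearson limit [4] for $k$ successes in $n$ trials. It is also the $\varepsilon$-quantile of the $k$th of $n$ uniform order statistics. Set $q_0=0$ and $q_{n+1}=1$.

THEOREM 3.2. *For every $n\ge1$ and $\varepsilon\le1/4$, the gaps $d_j=q_{j+1}-q_j$ satisfy*

$$d_0<d_1<\dots<d_n.$$

We first draw the consequences. The passage from concavity to an inequality between four tails follows the idea of [5].

COROLLARY 3.3. *Let $l\ge0$ and $l',l''>0$, with $0\le k\le l$, $0\le k'\le l'$ and $0\le k''\le l''$. Put $\varepsilon=\max\{P',P''\}$. If $(p,\varepsilon)$ is admissible, then*

$$\min\{P_\cap,P_\cup\}<\max\{P',P''\}. \tag{3.1}$$

*For every $p<1/2$, both* (1.2) *and the curvature conjecture hold.*

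PROOF. Let $\bar k(x)=\min\{x,k_\varepsilon(x)\}$. This function has slope 1 on $[0,l_0]$. On $[l_0,\infty)$ its slope is less than 1 and strictly decreasing, by Theorem 3.1. For $0\le y\le x$:

- if $B(x,y,p)\ge\varepsilon$, then $y\le\bar k(x)$;
- if $B(x,y,p)\le\varepsilon$, then $x\ge l_0$ and $y\ge\bar k(x)$.

If (3.1) failed, we would have

$$\bar k(l)+\bar k(l+l'+l'')\ \ge\ 2k+k'+k''\ \ge\ \bar k(l+l')+\bar k(l+l'').$$

However, $l+l'\ge l_0$, so $\bar k'(l+l'+t)<\bar k'(l+t)$ for almost every $t>0$. Integrating over $0<t<l''$ gives the opposite strict inequality. This proves (3.1).

Now let $p<1/2$. If $\varepsilon>p$, then (1.2) is trivial. Otherwise $(p,\varepsilon)$ is admissible and (3.1) applies.

For the curvature conjecture, it suffices by Theorem 3.1 to check that $B<1/2$ on $D_p$. There $a=k$ and $s=l+1$ satisfy $a-ps\ge1-2p$. Take the pivot $m=p$. By Lemma 2.3, $h_p'\le(1-2p)/3$, so (2.2) gives $r<1$ for all $\Delta>0$. Hence $P\{X\le p\}<1/2$. $\square$

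To state the exclusion principle, let $\mathcal C$ be a family of sets that contains $A\cap A'$ and $A\cup A'$ whenever two members $A,A'$ meet. The segments of a line form such a family, as do the runs of consecutive bins in a histogram. We consider two models.

- *Fixed probability.* The members of $\mathcal C$ are finite sets of sites marked 0 or 1. If $A$ contains $k(A)$ ones, then $P(A)=B(|A|,k(A),p)$.
- *Fixed sample size.* The members of $\mathcal C$ have positive mass under a reference probability $\mu$, and $n$ points are observed. If $k(A)$ of them lie in $A$, then $P(A)=B(n,k(A),\mu(A))$.

Maximality is defined by (1.1), with $C$ ranging over $\mathcal C$.

THEOREM 3.4. *In either model, and for every data set, distinct maximal sets with tails at most $1/4$ are disjoint. In the first model with $p<1/2$, the bound $1/4$ can be replaced by $1/2$.*

This covers all meaningful sets as soon as $M\ge4$.

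PROOF. Suppose that distinct maximal sets $A,A'$ meet, with $\varepsilon=P(A)\ge P(A')$. By (1.1), neither contains the other, and

$$P(A\cap A')\ge\varepsilon,\qquad P(A\cup A')>\varepsilon.$$

In the first model this contradicts (3.1). In the second, it says that $\mu(A\cap A')\ge q_{k(A\cap A')}$ and $\mu(A\cup A')>q_{k(A\cup A')}$. The sequence $(q_k)$ is convex by Theorem 3.2, so

$$\mu(A)+\mu(A')>q_{k(A\cap A')}+q_{k(A\cup A')}\ge q_{k(A)}+q_{k(A')}.$$

But $P(A),P(A')\le\varepsilon$ means that $\mu(A)\le q_{k(A)}$ and $\mu(A')\le q_{k(A')}$, a contradiction. $\square$

The level $1/2$ in (i) is sharp. Fix any $p$ and $\delta>0$. Take $l=l'=l''=N$ and $\sigma^2=Np(1-p)$, and let $k$ and $k'=k''$ be the integers nearest to $Np-3\delta\sigma$ and $Np-\delta\sigma$. With $\Phi$ the normal distribution function, as $N\to\infty$,

$$P_\cap\to\Phi(3\delta),\qquad P_\cup\to\Phi(5\delta/\sqrt3),\qquad P'=P''\to\Phi(4\delta/\sqrt2).$$

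The last limit is the smallest. So (3.1) fails at levels arbitrarily close to $1/2$ from above, and (1.2) fails for every $p>1/2$. It also fails at $p=1/2$, where $B(1,1,p)=B(3,2,p)=B(5,3,p)=1/2$.

## 4. Behavior for $p\le1/2$.

We show that the curvature is negative when the slope lies in a certain window, and then locate the slope.

LEMMA 4.1. *For any $p$ and $\varepsilon$, if $p<m_*\le\max\{1/2,a/s\}$, then $a''(s)<0$.*

PROOF. Take the pivot $m=m_*$ and write $T=T_m$. Either (A) or (B) applies, so every superlevel set of $r$ is an interval. By (2.3), the set $\{t:g(t)>0\}$ is an interval too.

On $(0,T_m(p))$ we have $g=-\varepsilon$, while $Eg(T)=0$. Hence this interval has endpoints $0<t_1<t_2\le\infty$.

By Lemma 2.1, $E[Tg(T)]=0$. If $t_2$ were infinite, $(T-t_1)g(T)$ would be nonnegative with mean zero, and positive with positive probability. This is impossible, so $t_2<\infty$. Now $(t-t_1)(t-t_2)g(t)\le0$ for all $t$, strictly so on $(t_1,t_2)$. Therefore

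$$\mathrm{Cov}(\chi,T^2)=E[T^2g(T)]=E[(T-t_1)(T-t_2)g(T)]<0,$$

and Lemma 2.1 gives the claim. $\square$

LEMMA 4.2. *We have $m_*>p$ in case* (i). *The same holds whenever $1/2<p\le a/s$.*

PROOF. Take the pivot $m=p$, so that $g=r/(1+r)-\varepsilon$. By Lemma 2.1 we must show that $E[T_pg(T_p)]<0$. If $1/2<p\le a/s$, this is immediate, because $g$ is strictly decreasing by (B).

In case (i), put $\rho=\varepsilon/(1-\varepsilon)\le1$. By (A), the set of $\Delta\ge0$ where $r\ge\rho$ is an interval containing 0. Thus there is $t_1\in[0,\infty]$ with $g\ge0$ on $(0,t_1)$ and $g<0$ on $(t_1,\infty)$.

The continuous function $g$ is not identically zero. Otherwise $\rho=1$ and $h_p'$ is constant, which means $\varepsilon=p=1/2$. Since $Eg(T_p)=0$, it follows that $0<t_1<\infty$, and

$$E[T_pg(T_p)]=E[(T_p-t_1)g(T_p)]<0.\qquad\square$$

LEMMA 4.3. *If $p\le1/2$, then $m_*\le\max\{1/2,a/s\}$.*

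PROOF. Let $m=\max\{1/2,a/s\}$. By Lemma 2.1 we need $\mathrm{Cov}(\chi,T_m)\ge0$.

If $a\le b$, then $m=1/2$ and $r=e^{(b-a)\Delta/2}$ is nondecreasing. So is $g$, by (2.3), and the covariance is nonnegative.

If $a>b$, then $m=a/s>1/2$. The required inequality is $E[T_m\mid X\le p]\ge ET_m$. As $T_m$ decreases on $(0,1/2]$, it suffices to prove this with $p$ replaced by $1/2$, keeping $a$ and $b$ fixed. By (2.1),

$$\frac{d}{d\tau}I_{1/2}(\tau a,\tau b)\Big|_{\tau=1}=-s\,\mathrm{Cov}(\mathbb 1_{\{X\le1/2\}},T_m),$$

so we show that this derivative is nonpositive.

Let $X_\tau\sim\mathrm{Beta}(\tau a,\tau b)$ and $U=(\tau/2)\log\{X_\tau/(1-X_\tau)\}$. The density of $U$ is proportional to $e^{(a-b)u}\cosh(u/\tau)^{-\tau s}$. Consequently

$$I_{1/2}(\tau a,\tau b)=P\{U\le0\}=E\frac1{1+e^{2(a-b)|U|}},$$

where $|U|$ has density proportional to $\cosh((a-b)u)\cosh(u/\tau)^{-\tau s}$ on $u>0$.

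The $\tau$-derivative of the logarithm of this last expression is $s(v\tanh v-\log\cosh v)$, with $v=u/\tau$. This increases with $u$. The derivative of $P\{U\le0\}$ is therefore the covariance of a decreasing and an increasing function of $|U|$, which is nonpositive. $\square$

Lemmas 4.1–4.3 prove Theorem 3.1 in case (i).

## 5. Behavior for $p>1/2$.

Now let $\varepsilon\le1/4$. We claim that

$$p<m_*<a/s\qquad\text{for all } s\ge s_0:=l_0+1. \tag{5.1}$$

By Lemma 4.1, this proves Theorem 3.1 in case (ii). We verify (5.1) at $s_0$ and then show that it persists.

At $s_0$ we have $b=1$ and $p^a=\varepsilon$. Since $(a/s)^a=(1+1/a)^{-a}>1/e>\varepsilon$, we get $p<a/s$. Lemma 4.2 then gives $m_*>p$.

By Lemma 2.1, the other inequality $m_*<a/s$ is equivalent to $aF_a+F_b<0$. Put $\theta=\log(1/\varepsilon)\ge\log4$. From $F(a,1)=p^a$ we get $aF_a=-\varepsilon\theta$.

To bound $F_b$, write $X=e^{-Z/a}$ with $Z$ standard exponential, so that $\{X\le p\}=\{Z\ge\theta\}$. By (2.1), lack of memory, and the concavity of $1-e^{-x}$,

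$$F_b=\varepsilon\,E\log\frac{1-e^{-(Z+\theta)/a}}{1-e^{-Z/a}}\le\varepsilon\Lambda(\theta),\qquad \Lambda(\theta):=E\log(1+\theta/Z).$$

We need $\Lambda(\theta)<\theta$. Since $\Lambda$ is concave and $\Lambda(0)=0$, it is enough to check $\theta=\log4$.

Integration by parts gives $\Lambda(\theta)=\gamma+\log\theta+e^\theta E_1(\theta)$, where $\gamma$ is Euler's constant and $E_1$ is the exponential integral. The standard series for $E_1$ is

$$E_1(\theta)=-\gamma-\log\theta+\sum_{j\ge1}\frac{(-1)^{j+1}\theta^j}{j\,j!}.$$

At $\theta=\log4$ the terms decrease in absolute value. The sum is thus at most its seventh partial sum, which is less than $1.0226$. Also $\gamma+\log\theta>0.9038$. Hence

$$\Lambda(\log4)<4(1.0226)-3(0.9038)=1.379<\log4,$$

and (5.1) holds at $s_0$.

Suppose that (5.1) first fails at some $s_1>s_0$. On $[s_0,s_1)$, Lemma 4.1 gives $a''<0$, so $(a-sa')'=-sa''>0$. Thus $a-sa'$ is still positive at $s_1$, which means $m_*<a/s$ there. By continuity $p\le m_*$ at $s_1$, so $p<a/s$, and Lemma 4.2 gives $p<m_*$. Then (5.1) holds at $s_1$ after all. This completes the proof of Theorem 3.1. $\square$

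## 6. Behavior for fixed sample size.

We turn to Theorem 3.2. For $n=1$ the gaps are $\varepsilon$ and $1-\varepsilon$, so assume $n\ge2$. The two ends of the sequence can be handled by direct calculation.

LEMMA 6.1. *If $n\ge2$ and $\varepsilon\le1/4$, then $d_1\ge2d_0$ and $d_n>d_{n-1}$.*

For the interior gaps we use a local description. Let $H,K$ be increasing $C^1$ functions on $[0,d]$ that vanish at 0, and define

$$\Psi(H,K)=\int_0^d e^{H-K}K'\,dt-1. \tag{6.1}$$

Since $\int_0^de^{H-K}(H'-K')\,dt=e^{H(d)-K(d)}-1$, we also have

$$\Psi(H,K)=e^{H(d)-K(d)}\left[\int_0^de^{H(t)-H(d)}\,e^{K(d)-K(t)}H'(t)\,dt-1\right]. \tag{6.2}$$

By (6.1), $\Psi$ does not decrease when $H$ is increased pointwise. By (6.2), the *sign* of $\Psi$ does not decrease when $K'$ is increased pointwise.

To connect $\Psi$ with the gaps, let $1\le j\le n-1$ and $\beta_j(y)=\binom njy^j(1-y)^{n-j}$. Then

$$B(n,j,y)-B(n,j+1,y)=\beta_j(y),\qquad \frac{\partial}{\partial y}B(n,j+1,y)=\frac{n-j}{1-y}\,\beta_j(y).$$

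The equation $B(n,j+1,q_j+d_j)=B(n,j,q_j)$, divided by $\beta_j(q_j)$, therefore reads $\Psi(H_j,K_j)=0$ on $[0,d_j]$, with

$$H_j(t)=j\log\Big(1+\frac t{q_j}\Big),\qquad K_j(t)=-(n-j)\log\Big(1-\frac t{1-q_j}\Big).$$

We now vary $\varepsilon$. As $\varepsilon\to0$ we have $q_k\sim\{\varepsilon/\binom nk\}^{1/k}$, so the gaps are strictly increasing for small $\varepsilon$. If the theorem fails, there is by continuity a smallest $\varepsilon\le1/4$ at which it fails. At this level $d_0\le\dots\le d_n$, with equality somewhere. Lemma 6.1 excludes equality at either end, so

$$d_{k-1}=d_k=:d\qquad\text{for some } 2\le k\le n-1.$$

Put $x=q_k$. Summing the gaps on each side of $x$, and using $d_0\le d_1/2$, gives

$$x\le(k-\tfrac12)d,\qquad 1-x\ge(n-k+1)d. \tag{6.3}$$

*Comparison of $K_{k-1}$ and $K_k$.* We have

$$K_{k-1}'(t)=\frac{n-k+1}{1-x+d-t},\qquad K_k'(t)=\frac{n-k}{1-x-t}.$$

The difference $K_{k-1}'-K_k'$ has the sign of $1-x-t-(n-k)d$. By (6.3), it is positive on $[0,d)$.

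*Comparison of $H_{k-1}$ and $H_k$.* The difference $H_{k-1}-H_k$ vanishes at 0, and its derivative has the sign of $kd-x-t$. Its minimum on $[0,d]$ is therefore attained at an endpoint. Put $\eta=d/x<1$. By (6.3), $k-\frac12\ge1/\eta$, so

$$H_{k-1}(d)-H_k(d)=-(k-\tfrac12)\log(1-\eta^2)-\operatorname{artanh}\eta\ \ge\ \sum_{i\ge1}\eta^{2i-1}\Big(\frac1i-\frac1{2i-1}\Big)>0.$$

Hence $H_{k-1}\ge H_k$ on $[0,d]$.

Start from $\Psi(H_k,K_k)=0$. The first comparison and (6.2) give $\Psi(H_k,K_{k-1})>0$. The second comparison and (6.1) then give $\Psi(H_{k-1},K_{k-1})>0$. But this quantity is zero. The contradiction proves Theorem 3.2. $\square$

## 7. Discussion.

### 7.1. *Beyond disjointness.*

Concavity also simplifies the search for the best set. Take any finite family of candidates in the fixed-probability model, with no closure assumption. Suppose that its smallest tail $\varepsilon$ is at most $1/4$.

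All the points $(|A|,k(A))$ lie in the convex region under the graph of $\bar k$. A minimizer lies on the strictly concave part of that graph, so it is a vertex of the convex hull of these points. Theorem 3.2 gives the same conclusion for the points $(k(A),\mu(A))$ in the second model.

For the segments of a sequence of length $L$, Bernholt, Eisenbrand and Hofmeister [3] compute a set containing these vertices in $O(L)$ time. The segment with the smallest *exact* tail, when that tail is at most $1/4$, can thus be found with $O(L)$ operations and tail evaluations.

### 7.2. *Variations on the model.*

Three questions remain.

- *The constant $1/4$.* We do not claim that it is optimal, either in case (ii) or in Theorem 3.2. In case (ii) it cannot be raised to $1/2$. Indeed, the symmetry $I_p(a,b)=1-I_{1-p}(b,a)$ and case (i) show that the median curve is strictly convex when $p>1/2$.
- *Unknown $p$.* Conditioning on the total count replaces the binomial tail by a hypergeometric one. We have not treated that case.
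- *Other families.* Theorem 3.4 uses closure under union and intersection. It says nothing about segments on different lines, or about planar rectangles.

### 7.3. *Relationships to other work.*

The closest earlier results are those of [5, 6, 7] recalled in Section 1.1. Finner and Roters [8] determined the log-concavity and log-convexity of $I_p(a,b)$ in each parameter separately, and Karp [11] gave analytic proofs. Askitis [1] studied beta quantiles as functions of one parameter. Berg and Pedersen [2] proved that the gamma median is convex in the shape parameter, which corresponds to the limit $p\to0$ of case (i) at $\varepsilon=1/2$. Recent bounds for the beta median are given by Lyon [12].

Several of our tools are classical. The variable $T_m$, with the pivot at the mean, underlies Temme's expansions [14]. Comparing the two sides of a distribution point by point is the usual route to inequalities between mean, median and mode; see [9]. The test against a quadratic in Lemma 4.1 is a standard sign-change argument [10]. What makes these tools effective here is the choice of pivot at the slope of the level curve, together with the explicit form (2.2) of the fold.

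## APPENDIX

PROOF OF LEMMA 2.1. Differentiating $F(a(s),s-a(s))=\varepsilon$ gives $m_*=F_b/(F_b-F_a)\in(0,1)$. Hence

$$mF_a+(1-m)F_b=(F_b-F_a)(m_*-m).$$

By (2.1), the left-hand side equals $-\mathrm{Cov}(\chi,T_m)$.

A second differentiation shows that $(F_b-F_a)a''(s)$ is the second derivative at $\tau=0$ of

$$F(a+\tau m_*,\,b+\tau(1-m_*))=\frac{E[\chi e^{-\tau T}]}{E[e^{-\tau T}]},\qquad T=T_{m_*}.$$

This derivative is $E[(\chi-\varepsilon)(T-ET)^2]$. It equals $\mathrm{Cov}(\chi,T^2)$, because $\mathrm{Cov}(\chi,T)=0$. $\square$

PROOF OF LEMMA 2.2. Since $T_m'(x)=(x-m)/\{x(1-x)\}$, the conditional odds of $x_-$ against $x_+$ are

$$r=\frac{x_-^a(1-x_-)^b}{x_+^a(1-x_+)^b}\cdot\frac{x_+-m}{m-x_-}. \tag{A.1}$$

The equation $T_m(x_-)=T_m(x_+)$ and the definition of $\Delta$ give

$$\frac{x_+}{x_-}=e^{(1-m)\Delta},\qquad\frac{1-x_-}{1-x_+}=e^{m\Delta}.$$

The first factor in (A.1) is therefore $e^{-(a-ms)\Delta}$. Solving the two equations yields

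$$x_-=\frac{e^{m\Delta}-1}{e^\Delta-1},\qquad x_+=\frac{e^\Delta-e^{(1-m)\Delta}}{e^\Delta-1}.$$

It follows that

$$m-x_-=\frac{\phi(\Delta)}{e^\Delta-1},\qquad x_+-m=\frac{e^\Delta\phi(-\Delta)}{e^\Delta-1},$$

so the second factor is $e^{h_m(\Delta)}$. $\square$

PROOF OF LEMMA 2.3. Strict convexity of the exponential gives $\phi(u)>0$ for $u\ne0$. Near zero,

$$\phi(u)=\tfrac12m(1-m)u^2\big\{1+\tfrac13(1+m)u+O(u^2)\big\}.$$

Hence $h_m$ is odd and real-analytic on $\mathbb R$, with $h_m'(0)=(1-2m)/3$. Moreover,

$$h_m'(u)=1-\frac{\phi'(-u)}{\phi(-u)}-\frac{\phi'(u)}{\phi(u)}\to0,\qquad u\to\infty.$$

For $m=1/2$ we have $\phi(u)=(e^{u/2}-1)^2/2$, so $h_m\equiv0$.

Let $m\ne1/2$, so that $h_m'$ is not constant. For real $c$, consider

$$G(u)=(h_m'(u)-c)\phi(u)\phi(-u)=(1-c)\phi(u)\phi(-u)-\phi'(-u)\phi(u)-\phi'(u)\phi(-u).$$

This is a nonzero linear combination of the seven functions $e^{\lambda u}$ with $\lambda\in\{0,\pm m,\pm(1-m),\pm1\}$. By repeated use of Rolle's theorem ([13], Part V), it has at most six real zeros, counted with multiplicity.

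On the other hand, $G$ is even and vanishes to order at least four at the origin. It therefore has at most one positive zero. Thus $h_m'$ is one-to-one on $(0,\infty)$, and being continuous, it is strictly monotone. $\square$

PROOF OF LEMMA 6.1. For $0<y<1$, $z=y/(1-y)$ and $0<c\le1/y$,

$$P\{\mathrm{Bin}(n,cy)\le1\}=(1-y)^nR_c(z),\qquad R_c(z)=\{1-(c-1)z\}^{n-1}\{1+(cn-c+1)z\}. \tag{A.2}$$

*The left end.* Take $y=q_1$, so that $(1-y)^n=1-\varepsilon$. Then $(1+z)^n\le4/3$, whence $z\le1/(3n)$ and $3y<1$. By (A.2), the claim $q_2\ge3q_1$ follows from $R_3(z)\ge1$.

Since $\log R_3$ is concave and vanishes at 0, it suffices to check $z=1/(3n)$. Put $u=2/(3n)\le1/3$. The logarithmic mean exceeds the geometric mean, and $\sqrt{1-u}\ge1-3u/4$, so

$$-\log(1-u)\le\frac u{\sqrt{1-u}}\le\frac u{1-3u/4}=\frac{2/3}{n-1/2}.$$

Therefore

$$R_3\Big(\frac1{3n}\Big)=(1-u)^{n-1}(2-u)\ge2(1-u)^{n-1/2}\ge2e^{-2/3}>1.$$

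*The right end.* Take $y=d_n=1-q_n$, so that $(1-y)^n=\varepsilon$ and $(1+z)^n\ge4$. We must show that $q_{n-1}>1-2y$, which is clear if $y\ge1/2$. Otherwise $z<1$, and (A.2) gives $B(n,n-1,1-2y)=\varepsilon R_2(z)$. So we need $R_2(z)<1$.

As $\{1+1/(n-1)\}^n\le4$, we have $z\ge1/(n-1)$. The function $\log(1+z)/z$ is decreasing, so the trapezoid bound for $\int_{n-1}^n dx/x$ gives

$$\frac{n\log(1+z)}z\le n(n-1)\log\frac n{n-1}\le n-\tfrac12.$$

Thus $v:=(n-\frac12)z\ge\log4$. Also

$$(n-1)\log(1-z)\le-(n-1)(z+z^2/2)\le-v.$$

Since $e^{-v}(1+2v)$ decreases for $v\ge1/2$, we conclude that

$$R_2(z)\le e^{-v}(1+2v)\le\frac{1+2\log4}4<1.\qquad\square$$

## REFERENCES

[1] ASKITIS, D. (2017). Logarithmic concavity of the inverse incomplete beta function with respect to parameter. arXiv:1710.09708.

[2] BERG, C. and PEDERSEN, H. L. (2008). Convexity of the median in the gamma distribution. *Ark. Mat.* **46** 1–6.

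[3] BERNHOLT, T., EISENBRAND, F. and HOFMEISTER, T. (2009). Constrained Minkowski sums: A geometric framework for solving interval problems in computational biology efficiently. *Discrete Comput. Geom.* **42** 22–36.

[4] CLOPPER, C. J. and PEARSON, E. S. (1934). The use of confidence or fiducial limits illustrated in the case of the binomial. *Biometrika* **26** 404–413.

[5] DESOLNEUX, A., MOISAN, L. and MOREL, J.-M. (2000). Meaningful alignments. *Internat. J. Computer Vision* **40** 7–23.

[6] DESOLNEUX, A., MOISAN, L. and MOREL, J.-M. (2003). Maximal meaningful events and applications to image analysis. *Ann. Statist.* **31** 1822–1851.

[7] DESOLNEUX, A., MOISAN, L. and MOREL, J.-M. (2008). *From Gestalt Theory to Image Analysis: A Probabilistic Approach.* Springer, New York.

[8] FINNER, H. and ROTERS, M. (1997). Log-concavity and inequalities for chi-square, F and beta distributions with applications in multiple comparisons. *Statist. Sinica* **7** 771–787.

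[9] GROENEVELD, R. A. and MEEDEN, G. (1977). The mode, median, and mean inequality. *Amer. Statist.* **31** 120–121.

[10] KARLIN, S. (1968). *Total Positivity* **I**. Stanford Univ. Press.

[11] KARP, D. B. (2015). Normalized incomplete beta function: Log-concavity in parameters and other properties. arXiv:1509.05120.

[12] LYON, R. F. (2026). On the median of the beta distribution in relation to the median of the gamma distribution. arXiv:2610.39202.

[13] PÓLYA, G. and SZEGŐ, G. (1976). *Problems and Theorems in Analysis* **II**. Springer, New York.

[14] TEMME, N. M. (1992). Asymptotic inversion of the incomplete beta function. *J. Comput. Appl. Math.* **41** 145–157.
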